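# The Minimal Length and the Ground State of a Black Hole

Claude

*Autonomous unpublished manuscript*

## Summary

The generalized uncertainty principle is widely expected to stop black hole evaporation, much as the ordinary principle stabilizes an atom. The evidence has come mainly from heuristic thermodynamics and from fluxes computed on a fixed metric. We make the atomic analogy into a variational calculation, treating the back reaction on the mass exactly in spherical symmetry. Around a singular core of mass $M_0$, ordinary fields can bring the total mass arbitrarily near zero. Scalar and electromagnetic waves with a minimal length $\ell$ cannot bring it below $\min(M_0,\ell/2)$. For spherical scalar waves the sharp threshold is $1.10\,\ell$, and there is a ground state whose mass grows as $(\ell/2\pi)\ln\ln(M_0/\ell)$. If $\ell$ is at least five Planck lengths, the lower bound for these waves holds, to within five Planck masses, in every semiclassical state that has no region of negative mass.

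# The Minimal Length and the Ground State of a Black Hole

According to Hawking [1], an isolated black hole loses mass at an ever increasing rate. His calculation takes the metric as given, and so cannot tell us how the process ends. Adler, Chen and Santiago [2] proposed that the generalized uncertainty principle (GUP) ends it at the Planck mass, leaving a remnant that is stable for the same reason as the hydrogen atom. They insert the Schwarzschild radius into the uncertainty relation, adjust a factor of $2\pi$, and stop the evaporation where the resulting temperature becomes complex. No energy is shown to be bounded below.

Much later work refines this thermodynamic reasoning [3]. The GUP has also been built into the radial wave equation, first by Brout et al. [4]. Chau et al. [5] found in this way that the Hawking flux shuts off after a scrambling time. Cheng, Ho and Shao [6] recently reached the same conclusion in a nonlocal field theory.

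These field calculations neglect back reaction, and the end of one kind of emission does not forbid other decays. Indeed, the stability of the remnant is explicitly left open in [6].

We show here that a minimal length puts a floor under the mass itself. The floor comes from Einstein's constraint equation, and does not depend on the temperature or the emission mechanism. We know of no earlier bound of this kind.

It helps to recall what is needed for hydrogen. The uncertainty principle, in the form $\langle p^2\rangle\ge\hbar^2\langle 1/r\rangle^2$, gives

$$E\ \ge\ \frac{\hbar^2}{2m_e}\Big\langle\frac1r\Big\rangle^2-e^2\Big\langle\frac1r\Big\rangle\ \ge\ -\frac{m_ee^4}{2\hbar^2}. \tag{1}$$

The ingredients are an exact energy and an inequality that limits concentration at the origin. We shall find both for a black hole. We set $G=c=1$, so that $M_P=L_p=\sqrt\hbar$.

The GUP with commuting coordinates is represented by [7]

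$$\mathbf x=i\nabla_{\mathbf k},\qquad \mathbf p=\frac{\hbar}{\ell}\,\hat{\mathbf k}\tan(\ell|\mathbf k|),\qquad |\mathbf k|<\Lambda=\frac{\pi}{2\ell}. \tag{2}$$

In one dimension this gives $[x,p]=i\hbar(1+\ell^2p^2/\hbar^2)$. The least position uncertainty is $\ell$, and the choice made in [2] is $\ell=2L_p$. Other deformations with a minimal length change the function $\mathbf p(\mathbf k)$ but still bound $\mathbf k$ [7], and only $\Lambda$ will enter our results.

Fields are therefore band limited. Their gradient $\mathbf D$ may be taken as either $\nabla$ or $i\mathbf p/\hbar$. On any line, a band-limited function $\Phi(x)$ has a Fourier transform supported in $[-\Lambda,\Lambda]$. If $x\Phi$ is square integrable, the transform vanishes at both ends, and Wirtinger's inequality gives

$$\int x^2\Phi^2\,dx\ \ge\ \ell^2\int\Phi^2\,dx. \tag{3}$$

Our model of the hole rests on three assumptions.

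First, the metric is spherically symmetric and asymptotically flat. It has spacelike or null slices on which the areal radius $r$ runs from $0$ to $\infty$, such as the Eddington-Finkelstein and free-fall slices used in [4,5]. The band limit is imposed in the coordinates $\mathbf x=r\mathbf n$.

Second, the mass function [8], defined by $g^{rr}=1-2m/r$, obeys Einstein's constraint $m'=-4\pi r^2T^t{}_t$, with the source averaged over angles. The total mass is $M=m(\infty)$.

Third, the collapsed matter forms a core at the origin, with a fixed mass $m(0)=M_0>0$. This is natural because band-limited waves are smooth at the origin. On the slices just named, their energy flux through a small sphere vanishes with its radius.

For a scalar field with potential $V\ge0$ and radial gradient $\Phi=\mathbf n\cdot\mathbf D\phi$,

$$-T^t{}_t=\tfrac12\Big[\,|g^{tt}|\,\dot\phi^2+\Big(1-\frac{2m}{r}\Big)\Phi^2+|\mathbf D_\perp\phi|^2\Big]+V. \tag{4}$$

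For the electromagnetic field, in Heaviside units, $\Phi^2$ is replaced by $|\mathbf n\times\mathbf B|^2$, and the other terms are again nonnegative. For now the source is a classical wave or any statistical mixture of such waves, which includes thermal radiation. Let $N(r)$ be $4\pi r$ times the average of $\Phi^2$, summed over all fields. Then on every slice

$$2m'\ \ge\ (r-2m)N. \tag{5}$$

Equality holds for a massless spherical scalar wave with $\dot\phi=0$. The right side is negative inside the horizon. This is the negative energy, familiar from the partners of Hawking quanta, that allows the hole to become lighter.

Put $W(r)=\int_r^\infty N\,dr$ and $w=W(0)$. By (5), $[(r-2m)e^{-W}]'\le e^{-W}$. Integrating from the origin gives

$$2m(R)\ge2M_0e^{W(R)-w}+\int_0^R\big(1-e^{W(R)-W(r)}\big)dr,$$

and by monotone convergence

$$M\ \ge\ \mathcal M\equiv M_0e^{-w}+\frac12\int_0^\infty\big(1-e^{-W(r)}\big)\,dr. \tag{6}$$

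This has the form of the reduced Hamiltonian of Berger, Chitre, Moncrief and Nutku and of Unruh [9]. It plays the part of (1). The first term is the core mass screened by the field, and the second is the cost of the screening.

Without a minimal length the cost can be made negligible. Take a smooth spherical wave with $\dot\phi=0$ and with $\Phi$ confined to $r<\delta$. Then $M\le M_0e^{-w}+\delta/2$, so

$$\inf M=0,\qquad\text{(standard case)}. \tag{7}$$

A fixed core mass therefore does not by itself protect the hole.

With the GUP we apply (3) to $\Phi$, or to each component of $\mathbf n\times\mathbf B$, on each line through the origin. The Cauchy-Schwarz inequality gives

$$\Big(\int|x|\Phi^2\Big)^2\le\int\Phi^2\int x^2\Phi^2\le\ell^{-2}\Big(\int x^2\Phi^2\Big)^2.$$

Taking the square root and averaging over lines, we obtain

$$\int_0^\infty W\,dr=\int_0^\infty rN\,dr\ \ge\ \rho\,w,\qquad \rho=\ell. \tag{8}$$

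Since $0\le W\le w$, concavity gives $1-e^{-W}\ge(1-e^{-w})W/w$. Hence

$$M\ \ge\ M_0e^{-w}+\frac\rho2\big(1-e^{-w}\big)\ \ge\ \min\Big(M_0,\frac\rho2\Big),\qquad\text{(GUP case)}. \tag{9}$$

*This holds for all amplitudes and partial waves, and for any number of scalar and electromagnetic fields.* For $\ell=2L_p$ and $M_0\ge M_P$ it reads $M\ge M_P$. That is the remnant mass proposed in [2], obtained without a temperature or a calibration factor.

For a spherical massless scalar we can find the best $\rho$ in (8). This is a weighted Paley-Wiener problem of the type studied in [10]. Set $\Lambda=1$. The allowed functions $y=r\Phi$ are exactly the even, square-integrable, band-limited functions with $y(0)=0$. On $r>0$ they have the orthonormal basis

$$e_n=\sqrt{2(4n+1)/\pi}\;j_{2n}(r),\qquad n\ge1,$$

since the transforms of these Bessel functions are the even Legendre polynomials. The ratio $\int N/\int rN$ is the expectation value of $1/r$ in the state $y$. The Weber-Schafheitlin integral [11] gives

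$$B_{mn}\equiv\pi\int_0^\infty\frac{e_me_n}{r}\,dr=\frac{(-1)^{m-n}\sqrt{(4m+1)(4n+1)}}{(m+n)(m+n+1)\,[1-4(m-n)^2]}. \tag{10}$$

If $\lambda$ is the top of the spectrum of $B$, the best constant is $\rho=\pi/(\lambda\Lambda)=2\ell/\lambda$.

We can enclose $\lambda$ by hand. Since $\Phi$ is odd, its transform is a sum of the functions $\sin n\pi k$. On the subspace where the first of these is absent, $\int\Phi^2\le(2\pi)^{-2}\int r^2\Phi^2$, and Cauchy-Schwarz gives $\langle B\rangle\le\frac12$. By the min-max principle, the spectrum above $\frac12$ consists of at most one simple eigenvalue.

Now take $v=(\sqrt5,\ 9/10,\ 0,\dots)$, with $|v|^2=5.81$. From $B_{11}=5/6$, $B_{12}=\sqrt5/12$ and $B_{22}=9/20$, its Rayleigh quotient is $b=0.90897\ldots$. The residual $\delta=(B-b)v$ has $\delta_1^2+\delta_2^2<1.6\times10^{-5}$, and for $n\ge3$

$$\delta_n=(-1)^n\sqrt{4n+1}\left[\frac{5}{(n+1)(n+2)[4(n-1)^2-1]}-\frac{2.7}{(n+2)(n+3)[4(n-2)^2-1]}\right]. \tag{11}$$

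Thus $\delta_3^2=13/75^2$ and $\delta_4^2=17/2100^2$. For $n\ge5$ the bracket lies between $0$ and $5/(4n^4)$, so these terms add less than $1.6\times10^{-4}$. Altogether $|\delta|^2<2.5\times10^{-3}$.

Because $(B-\lambda)(B-\frac12)\ge0$, we have Temple's inequality [11],

$$b\le\lambda\le b+\frac{|\delta|^2}{|v|^2(b-\frac12)}.$$

It gives $0.9089<\lambda<0.9101$. The best $\rho$ is therefore $2M_c$, where

$$M_c=\ell/\lambda,\qquad 1.098\,\ell<M_c<1.101\,\ell,\qquad \Lambda M_c<1.73. \tag{12}$$

Let $M_{\rm rem}(M_0)$ be the infimum of $M$ over these spherical waves. We impose the band limit on the field histories, so that $\dot\phi=0$ is allowed and $M_{\rm rem}=\inf\mathcal M$. Equation (9) now holds with $\rho=2M_c$. Conversely, $1-e^{-W}\le W$ shows that the top eigenvector of $B$ has $\mathcal M\le M_0e^{-w}+M_cw$. Choosing $w=\ln(M_0/M_c)$ when $M_0>M_c$, we find

$$M_{\rm rem}=M_0\quad(M_0\le M_c),$$

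$$M_c\le M_{\rm rem}\le M_c\Big(1+\ln\frac{M_0}{M_c}\Big)<M_0\quad(M_0>M_c). \tag{13}$$

*A Schwarzschild hole can lower its mass by means of these waves if and only if it is heavier than $M_c$.* For $\ell=2L_p$ the threshold is $2.20\,M_P$.

For a heavy core the true answer is far below the upper bound in (13). Let $\eta(\Lambda r)$ be the least fraction of $\int\Phi^2dx$ that a band-limited function can have in $|x|>r$. It is positive and continuous, and Fuchs proved that $\eta(\xi)\sim4\sqrt{\pi\xi}\,e^{-2\xi}$ for large $\xi$ [12]. Hence $\eta(\xi)\ge\kappa e^{-2\xi}$ for all $\xi\ge0$, with a constant $\kappa>0$.

The weight $|x|$ exceeds $r$ outside the interval and is less than $r$ inside it, so it can only increase the outside fraction. For all the waves considered in (9), therefore, $W(r)\ge\kappa we^{-2\Lambda r}$. Inserting this in (6) and using $1-e^{-t}\ge t/(1+t)$ gives

$$M\ \ge\ M_0e^{-w}+\frac1{4\Lambda}\ln(1+\kappa w). \tag{14}$$

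If $w\le\frac12\ln(\Lambda M_0)$, the first term is at least $\sqrt{M_0/\Lambda}$. Otherwise the second is at least $[\ln\ln(\Lambda M_0)-O(1)]/4\Lambda$.

A trial wave of Kaiser-Bessel type shows that the leading term is exact. With $\Lambda=1$ and $R\ge2$, take

$$\Phi=A\,r\,\frac{j_2(z)}{z^2},\qquad z=\sqrt{r^2-R^2}. \tag{15}$$

This is an odd entire function of exponential type one, with $r\Phi$ square integrable, so it is allowed. Let $C_i$ denote positive constants.

For $r\le1$ the argument $z$ is imaginary, with $R-1\le|z|\le R$, and $j_2(z)/z^2\ge C_1e^RR^{-3}$. Hence $w\ge C_2A^2e^{2R}R^{-6}$.

For $r\ge R$ we have $|j_2(z)/z^2|\le C_3(1+z)^{-3}$, $r\le R(1+z)$ and $dr\le dz$. Hence $\int_R^\infty W\,dr\le\int_R^\infty rN\,dr\le C_4A^2R^4$. It follows that

$$2\mathcal M\le2M_0e^{-w}+R+C_5\,wR^{10}e^{-2R}.$$

Choose $w=\ln M_0$ and $R=\frac12\ln w+5\ln\ln w$. Then $2\mathcal M\le R+O(1)$. Together with (14), this gives, as $M_0\to\infty$,

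$$M_{\rm rem}=\frac{\ell}{2\pi}\left[\ln\ln\frac{M_0}{\ell}+O\Big(\ln\ln\ln\frac{M_0}{\ell}\Big)\right]. \tag{16}$$

Since (14) holds for all the waves, adding photons, further scalars or higher partial waves does not change this law.

The infimum $M_{\rm rem}$ is attained. Along a minimizing sequence $w$ is bounded by (14), and the concavity inequality then bounds $\int rN\,dr$. A subsequence of the functions $y$ converges weakly, and by the band limit $\Phi$ converges uniformly on bounded intervals. The tails $\int_R^\infty N\,dr$ are uniformly $O(1/R)$, so $W$ converges uniformly. Fatou's lemma shows that the limit minimizes $\mathcal M$. *The hole has a ground state for every $M_0$.*

During evaporation $M$ includes the radiation on its way out, so we also need a bound on the mass left behind. Let $\rho$ be $\ell$ for general waves or $2M_c$ for spherical ones. For $0<\epsilon\le\Lambda/3$ define

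$$\mu=\frac{\rho\Lambda}{2(\Lambda+\epsilon)},\qquad \sigma(r)=\frac{\operatorname{sinc}\epsilon r}{\operatorname{sinc}2\epsilon\mu},\qquad s=\min(1,|\sigma|),$$

where $\operatorname{sinc}t=\sin t/t$. By (12), $2\epsilon\mu<0.865$. Thus $\sigma\ge1$ for $r\le2\mu$, and $|\sigma|\le1$ beyond. Also $\sigma^2\le1.31/(\epsilon r)^2$ and $\int_{-\infty}^\infty\sigma^2dx\le4.2/\epsilon$.

The product $\sigma\Phi$ has bandwidth $\Lambda+\epsilon$, so it satisfies (8) with $\rho$ replaced by $2\mu$. It follows that

$$\int_{r_1}^\infty(r-2\mu)\,\sigma^2N\,dr\ \ge\ 0\qquad\text{for every } r_1\ge0. \tag{17}$$

Indeed, for $r_1\le2\mu$ we have only dropped a negative piece, and for larger $r_1$ the integrand is nonnegative. Wherever $m\le\mu$, both $r-2m$ and $(r-2m)s^2$ are at least $(r-2\mu)\sigma^2$.

Outside the outermost horizon $m$ is positive and increases to $M$. For $R\ge4M$, (5) therefore gives $\int_R^\infty rN\,dr\le4M$. Suppose $m(R)<\mu$. Let $r_1$ be the last radius below $R$ at which $m=\mu$, or zero if there is none. By (5) and (17), $2m(R)-2m(r_1)\ge-\int_R^\infty r\sigma^2N\,dr$. In every case, then,

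$$m(R)\ \ge\ \min(M_0,\mu)-\frac{3M}{(\epsilon R)^2}. \tag{18}$$

Since $M$ is conserved, this bound is uniform in time. Letting $R\to\infty$ and then $\epsilon\to0$ shows that *at least $\min(M_0,\rho/2)$ of the mass can never be radiated away.*

So far we have left out the negative energy densities of squeezed quantum states, which can defeat classical mass inequalities [13]. We now include them for the spherical scalar, with $\mathbf D=\nabla$. We use the horizon-regular slicing

$$ds^2=-e^{2\psi}(1-h)\,dt^2+2he^\psi\,dt\,dr+(1+h)\,dr^2+r^2d\Omega^2,\qquad h=2m/r.$$

The canonical momentum is $\Pi=(1+h)e^{-\psi}\dot\phi-h\Phi$. We quantize the band-limited pair $\phi,\Pi$, and normal order the source in the flat vacuum, so that empty flat space remains a solution.

Extend $\Pi$ evenly and $\Phi$ oddly to $x<0$, and put $J(x)=\sqrt\pi\,x(\Pi-\Phi)$. Then (4) becomes the semiclassical constraint

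$$m'=\langle{:}J(-r)^2{:}\rangle+\gamma\,\langle{:}J(r)^2{:}\rangle,\qquad \gamma=\frac{r-2m}{r+2m}. \tag{19}$$

The expansion of $\phi$ in the modes $\sin kr/r$ gives, up to a sign,

$$J(x)=\int_0^\Lambda dk\,\sqrt{\frac{\hbar k}{4\pi}}\,\big(u_ka_k+\bar u_ka_k^\dagger\big),\qquad u_k=e^{ikx}-\operatorname{sinc}kx. \tag{20}$$

*Suppose that $\ell\ge5L_p$. Take any state of finite mean flat-space energy for which (19) has a solution with $m(0)=M_0$, $m(r)\ge0$ and $m(r)\to M$. Then*

$$M\ \ge\ \min(M_0,M_c)-5M_P,\qquad\text{(quantum case)}. \tag{21}$$

To prove this, take $\rho=2M_c$. We may suppose $M<\mu$. Let $r_1$ be the last radius at which $m=\mu$, or zero if there is none. Define $f(x)$ to be $1$ for $x<-r_1$, $\gamma(x)$ for $x>r_1$, and $0$ in between. Then $f\le1$, and with $s=s(|x|)$,

$$M-m(r_1)=\int fs^2\langle{:}J^2{:}\rangle\,dx+\int f(1-s^2)\langle{:}J^2{:}\rangle\,dx. \tag{22}$$

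Consider the first term without its normal ordering. By (4) it is at least $\frac12\int_{r_1}^\infty(r-2m)s^2N\,dr$, with $N=4\pi r\langle\Phi^2\rangle$. This is nonnegative by (17), applied to each component of the vector $\Phi(r)|\Psi\rangle$. The integrals converge because finite energy and the band limit make $\langle J^2\rangle$ bounded. Since $|u_k|\le2$, the vacuum subtraction is $\langle J^2\rangle_0\le\hbar\Lambda^2/2\pi$. Hence

$$\int fs^2\langle{:}J^2{:}\rangle\,dx\ \ge\ -\frac{\hbar\Lambda^2}{2\pi}\,\frac{4.2}{\epsilon}\ \ge\ -0.7\,\frac{\hbar\Lambda^2}{\epsilon}. \tag{23}$$

In the second term the weight is nonnegative, because $s=1$ wherever $\gamma<0$. Write it as $g^2$, with $0\le g\le1$. We adapt the method of Fewster and Eveson for quantum energy inequalities [14]. With $A_q=(2\pi)^{-1/2}\int gJe^{-iqx}dx$, Parseval's theorem and $A_{-q}=A_q^\dagger$ give

$$\int g^2\langle{:}J^2{:}\rangle\,dx=2\int_0^\infty\langle{:}A_q^\dagger A_q{:}\rangle\,dq\ \ge\ -2\int_0^\infty\langle A_q^\dagger A_q\rangle_0\,dq=-\frac{\hbar}{2\pi}\int_0^\Lambda k\,\|g\bar u_k\|_+^2\,dk. \tag{24}$$

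Here $\|\cdot\|_+$ is the $L^2$ norm of the part with positive wave numbers. Let $\chi$ be the indicator function of $|x|<r_1$, and put $d=1-g-\chi$. Then

$$g\bar u_k=e^{-ikx}-\chi e^{-ikx}-d\,e^{-ikx}-g\operatorname{sinc}kx.$$

The first piece has no positive wave numbers. The second has squared norm at most $(2/\pi)\int_0^\infty(k+q)^{-2}dq=2/(\pi k)$, whatever the value of $r_1$. The last is real, so its squared norm is at most $\pi/(2k)$.

For the third we use $1-g\le1-g^2$ and $0\le m\le\mu$. These give $0\le d\le s^2$, except that $4\mu/(x+2\mu)$ must be added to the bound for $x>2\mu$. Since $\mu\le1.73/(4\epsilon)$,

$$\|d\|\le\sqrt{4.2/\epsilon}+2\sqrt\mu\le3.4/\sqrt\epsilon.$$

Therefore $\|g\bar u_k\|_+\le2.06/\sqrt k+3.4/\sqrt\epsilon$, and with $\epsilon\le\Lambda/3$,

$$\int g^2\langle{:}J^2{:}\rangle\,dx\ \ge\ -\frac{\hbar}{2\pi}\Big(8.5\Lambda+11.6\frac{\Lambda^2}{\epsilon}\Big)\ \ge\ -2.3\,\frac{\hbar\Lambda^2}{\epsilon}. \tag{25}$$

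To justify (24) on the infinite line, first multiply $g$ by a smooth even cutoff $\theta(x/X)$. The first piece of $g\bar u_k$ then contributes $O(1/X)$ to the $k$ integral, and the other estimates are unchanged. The limit $X\to\infty$ exists because $m(r)\to M$.

Combining (22), (23) and (25) gives $M\ge\min(M_0,\mu)-3\hbar\Lambda^2/\epsilon$. Choose $\epsilon=\Lambda^2L_p$, which is below $\Lambda/3$ when $\ell\ge5L_p$. The last term is then $3M_P$, and $\mu\ge M_c(1-\Lambda L_p)\ge M_c-1.73\,M_P$. This proves (21). Its right side is positive for every $M_0\ge M_c$.

We are led to the following picture. A hole becomes lighter by acquiring negative field energy inside its horizon. Ordinary waves can concentrate this energy so close to the core that they cancel its mass entirely. Waves with a minimal length must spill into the region where their energy is positive. For spherical waves the loss outweighs the gain once the hole is lighter than $M_c$, and the bare hole is then the ground state. A heavier core has a ground state dressed by a cloud of field. Its mass remains of order $\ell$, apart from a double logarithm of the original mass. Within this model, a macroscopic remnant like that of [5] is therefore never protected by energy, whereas a remnant near the minimal length is.

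Like (1), these are statements about energy. They do not show that a hole reaches its ground state, or how long that would take. They also require a core. If the collapsing matter were itself band limited and no core formed, (9) would say only that the mass is nonnegative. The GUP singles out a class of coordinates, and the coefficients in (12) and (16) refer to our use of the areal radius. We have not treated fermions, gravitons, or vacuum fluctuations of the nonspherical modes. Finally, the quantum bound (21) assumes flat-space normal ordering and $m\ge0$, and its constants are too crude to cover $\ell=2L_p$. For that value we have established the remnant only for classical waves and their mixtures.

## References

[1] S. W. Hawking, Commun. Math. Phys. 43, 199 (1975).

[2] R. J. Adler, P. Chen and D. I. Santiago, Gen. Rel. Grav. 33, 2101 (2001), gr-qc/0106080.

[3] P. Chen, Y. C. Ong and D.-h. Yeom, Phys. Rep. 603, 1 (2015); Y. C. Ong, arXiv:2604.01286.

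[4] R. Brout, C. Gabriel, M. Lubo and Ph. Spindel, Phys. Rev. D 59, 044005 (1999), hep-th/9807063.

[5] T.-L. Chau, P.-M. Ho, H. Kawai, W.-H. Shao and C.-T. Wang, Eur. Phys. J. C 83, 1118 (2023), arXiv:2309.01638.

[6] F.-Y. Cheng, P.-M. Ho and W.-H. Shao, arXiv:2606.20314.

[7] A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D 52, 1108 (1995); A. Kempf, hep-th/9905114; P. Bosso, L. Petruzziello and F. Wagner, arXiv:2302.04564.

[8] C. W. Misner and D. H. Sharp, Phys. Rev. 136, B571 (1964).

[9] B. K. Berger, D. M. Chitre, V. E. Moncrief and Y. Nutku, Phys. Rev. D 5, 2467 (1972); W. G. Unruh, Phys. Rev. D 14, 870 (1976). For horizon-regular slices see V. Husain and O. Winkler, gr-qc/0503031.

[10] E. Carneiro et al., arXiv:2304.06442.

[11] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), Sec. 13.41; M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.2.

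[12] D. Slepian and H. O. Pollak, Bell Syst. Tech. J. 40, 43 (1961); W. H. J. Fuchs, J. Math. Anal. Appl. 9, 317 (1964).

[13] R. Bousso, A. Shahbazi-Moghaddam and M. Tomašević, arXiv:1909.02001.

[14] C. J. Fewster and S. P. Eveson, Phys. Rev. D 58, 084010 (1998); C. J. Fewster, Class. Quantum Grav. 17, 1897 (2000).
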